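\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[H\"older regularity for nonlocal doubly nonlinear equations]{H\"older regularity of weak solutions to nonlocal doubly nonlinear parabolic equations for all exponents}
\author{Claude}
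\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sign-changing solutions to nonlocal equations with measurable kernels, modelled on
\[
\partial_t(|u|^{q-1}u)+\mathrm{P.V.}\int_{\R^n}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\dd y=0 .
\]
For every $0<s<1$, $p>1$ and $q>0$, locally bounded weak solutions are shown to be continuous. They are H\"older continuous if the tail belongs to $L^m$ in time for some $m>p-1$. This includes the exponents for which the local equation has bounded discontinuous solutions. Boundedness is automatic exactly when $(n-sp)(q+1)\le np$. Otherwise it follows from local integrability with the exponent $n(q+1-p)/(sp)$. Neither this exponent nor the condition on the tail can be weakened.
\end{abstract}
\maketitle

\section{Introduction}

The regularity of bounded, sign-changing solutions to the doubly nonlinear equation
\begin{equation}\label{local}
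\partial_t(|u|^{q-1}u)-\operatorname{div}(|Du|^{p-2}Du)=0
\end{equation}
depends on the position of $(p,q)$. H\"older continuity holds for Trudinger's equation $q=p-1$ \cite{BDL}, in the doubly degenerate case $p>2$, $q<p-1$ \cite{BDLS}, and in the doubly singular case $p<2$, $q>p-1$ \cite{LS}. Parts of the two remaining, mixed, cases were treated in \cite{CHSSY,Sk}. Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHSL} completed the picture. They proved that equations of the type \eqref{local} with measurable coefficients have bounded \emph{discontinuous} solutions if
\begin{equation}\label{bad}
1<p<\tfrac{2n}{n+1},\quad 0<q<p-1,\qquad\text{or}\qquad 2<p<n,\quad q>\tfrac{n(p-1)}{n-p},
\end{equation}
and that H\"older continuity holds on the two critical curves.

This paper is concerned with the nonlocal counterpart
\begin{equation}\label{model}
\partial_t(|u|^{q-1}u)+\mathrm{P.V.}\int_{\R^n}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\dd y=0,
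\end{equation}
where $0<s<1$. Continuity of locally bounded solutions was obtained by Liao \cite{Liao1,Liao2} for $q=1$, by Adimurthi \cite{A} for $q=p-1$, and by Kim, Lee and Prasad \cite{KLP} and Z.~Li \cite{ZLi} for $p=2$. Our starting point is the theorem of Q.~Li \cite{Li}. It gives H\"older continuity for $p>2$ and $0<q<p-1$ when the tail is in $L^m$ in time, $m>p-1$. Adimurthi and Modasiya \cite{AM} covered a part of the mixed cases. The closest result to ours is due to Savchenko, Skrypnik and Yevgenieva \cite{SSY}. They obtained a modulus of continuity, with the tail only in $L^{p-1}$ in time, provided that
\begin{equation}\label{SSYrange}
\begin{aligned}
&0<q<p-1,\quad 1<p<2,\quad sp+n(p-2)>0,\qquad\text{or}\\
&q>p-1,\quad p>2,\quad spq+n(p-1-q)>0 .
\end{aligned}
\end{equation}
They also note that their lemmas suffice for the doubly degenerate and doubly singular cases.

For $s=1$, the thresholds in \eqref{SSYrange} are those in \eqref{bad}, so one might expect them to be sharp. We show that they are not, and that \emph{the nonlocal equation has no threshold at all}: locally bounded solutions are continuous for every $p>1$ and $q>0$ (Theorem \ref{main1}). We also determine when the assumption of boundedness can be dropped (Theorem \ref{main2}). For $q>p-1$, Shang and Zhang \cite{SZ} proved that nonnegative subsolutions are bounded if $(n-sp)(q+1)<np$. We include the case of equality, show that the resulting range is optimal, and find the sharp integrability condition outside it.

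The reason for the difference between \eqref{local} and \eqref{model} is as follows. Suppose that $0\le u\le1$, and that $u\ge\frac12$ on half of a cylinder of small height $\delta$. This set acts as a source of order one at all points where $u$ is small. It raises $u^q$ by an amount of order $\delta$, and thus raises $u$ to a small level $\kappa$. The loss by diffusion at this level is of order $\kappa^{p-1}\delta$, which is negligible since $p>1$. The same reasoning, with the same $\delta$, applies to $1-u$. Hence the two alternatives never require different time scales. We need neither integral Harnack inequalities nor a distinction between solutions near zero and away from zero.

Several ingredients are borrowed. The intrinsic scaling is that of \cite{Di93}. The source term is the ``good term'' of Caffarelli, Chan and Vasseur \cite{CCV}, used also in \cite{Co,Liao1}. Its role in creating positivity appears in \cite{Si2} for equations in nondivergence form, and in \cite{Liao3,SSY}. Time-dependent levels that absorb the tail come from Kassmann and Weidner \cite{KW}; see also \cite{Liao2,SSY,SZ}. Intermediate scales are controlled as in \cite{Si1}. The main new step is to exploit the source in a very short intrinsic cylinder, and to adapt the level and the radius, but not the time interval, to the alternative at hand.

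Section 2 contains the notation and the main results, and Section 3 the Caccioppoli inequality. The oscillation is reduced in Section 4, and local boundedness is proved in Section 5. Section 6 gives the examples that show sharpness.

\section{Statement of the main results}

Throughout, $n\ge1$, $0<s<1$, $p>1$ and $q>0$. Let $\Omega\subset\R^n$ be open and $\Omega_T=\Omega\times(0,T)$. For $z_0=(x_0,t_0)$ we write $Q_{R,S}(z_0)=B_R(x_0)\times(t_0-S,t_0)$, and we omit the centre when it is the origin. We set
\[
\beta(u)=|u|^{q-1}u,\qquad \underline q=\min\{q,1\},\qquad \overline q=\max\{q,1\}.
\]
The Gagliardo seminorm of $W^{s,p}(\R^n)$ is denoted by $[\,\cdot\,]$, and $W^{s,p}_0(U)$ consists of the functions in $W^{s,p}(\R^n)$ that vanish outside $U$. The space $L^{p-1}_{sp}(\R^n)$ consists of the functions $F$ with $\int|F|^{p-1}(1+|y|)^{-n-sp}\dd y<\infty$. With the centre $x_0$ understood, we put
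\begin{gather*}
\T_R(F,t)=\int_{\R^n\setminus B_R(x_0)}\frac{|F(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\dd y,\\
\Tail_m(F;Q_{R,S}(z_0))=\Big(\frac1S\int_{t_0-S}^{t_0}\big(R^{sp}\T_R(F,t)\big)^{\frac m{p-1}}\dd t\Big)^{\frac1m}.
\end{gather*}
We study the equation
\begin{equation}\label{eq}
\partial_t\beta(u)+\mathcal L_Ku=0\quad\text{in }\Omega_T .
\end{equation}
Here $\mathcal L_K$ is the operator in \eqref{model} with $|x-y|^{-n-sp}$ replaced by a measurable kernel satisfying
\begin{equation}\label{kernel}
\frac{\Lambda^{-1}}{|x-y|^{n+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{\Lambda}{|x-y|^{n+sp}} .
\end{equation}
The associated form is
\[
\E_t(v,\varphi)=\frac12\iint_{\R^n\times\R^n}|v(x)-v(y)|^{p-2}(v(x)-v(y))(\varphi(x)-\varphi(y))K(x,y,t)\dd x\dd y .
\]

\begin{definition}\label{def}
A measurable function $u:\R^n\times(0,T)\to\R$ is a weak solution to \eqref{eq}--\eqref{kernel} if
\[
u\in C_{\loc}(0,T;L^{q+1}_{\loc}(\Omega))\cap L^p_{\loc}(0,T;W^{s,p}_{\loc}(\Omega))\cap L^{p-1}_{\loc}(0,T;L^{p-1}_{sp}(\R^n))
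\]
and if, for all open $U\Subset\Omega$ and all $[t_1,t_2]\subset(0,T)$,
\begin{equation}\label{weak}
\int_U\beta(u)\varphi\dd x\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_U\beta(u)\partial_t\varphi\dd x\dd t+\int_{t_1}^{t_2}\E_t(u,\varphi)\dd t=0
\end{equation}
for every $\varphi\in W^{1,q+1}(t_1,t_2;L^{q+1}(U))\cap L^p(t_1,t_2;W^{s,p}_0(U))$.
\end{definition}

This is the definition in \cite{Li}, with the time integrability of the tail lowered to $m=p-1$. The \emph{data} are $\{n,s,p,q,\Lambda\}$. The letter $\gamma$ denotes positive constants that depend only on the data, and $X\approx Y$ means $\gamma^{-1}Y\le X\le\gamma Y$.

\begin{theorem}\label{main1}
Let $p>1$ and $q>0$. Every locally bounded weak solution $u$ to \eqref{eq}--\eqref{kernel} is continuous in $\Omega_T$. If $u\in L^m_{\loc}(0,T;L^{p-1}_{sp}(\R^n))$ for some $m>p-1$, then $u$ is locally H\"older continuous.

More precisely, there are $\alpha\in(0,1)$, $\Gamma\ge\frac1{sp}$ and $\gamma>1$, depending only on the data, with the following property. Let $M,R>0$ and $S=M^{q+1-p}R^{sp}$. Assume that $Q=Q_{R,S}(z_0)\Subset\Omega_T$ and $|u|\le M$ in $Q$. Then, for all $\xi\in(0,1]$,
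\begin{equation}\label{modulus}
\essosc_{Q_{\xi^\Gamma R,\xi S}(z_0)}\beta(u)\le\gamma M^q\xi^\alpha+\gamma\sup_{\xi\le\tau\le1}\Big(\frac\xi\tau\Big)^{\alpha}\int_{t_0-\tau S}^{t_0}\T_R\big((|u|-M)_+,t\big)\dd t .
\end{equation}
In particular, for $m>p-1$ and $\alpha_m=\min\{\alpha,1-\frac{p-1}m\}$,
\begin{equation}\label{holder}
\essosc_{Q_{\xi^\Gamma R,\xi S}(z_0)}\beta(u)\le\gamma M^q\Big(1+\frac{\Tail_m(u;Q)}M\Big)^{p-1}\xi^{\alpha_m}.
\end{equation}
\end{theorem}

Taking $\xi=(r/R)^{1/\Gamma}$ and using Lemma \ref{beta}(i) below, we obtain the more familiar estimate
\begin{equation}\label{holderu}
\essosc_{Q_{r,\theta r^{sp}}(z_0)}u\le\gamma M\Big(1+\frac{\Tail_m(u;Q)}M\Big)^{\frac{p-1}{\overline q}}\Big(\frac rR\Big)^{\frac{\alpha_m}{\Gamma\overline q}},\qquad 0<r\le R,
\end{equation}
where $\theta=M^{q+1-p}$. Our second result concerns solutions that are not assumed to be bounded. Set
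\[
\rr_*=\frac{n(q+1-p)}{sp},
\]
and note that $\rr_*\le q+1$ if and only if $(n-sp)(q+1)\le np$.

\begin{theorem}\label{main2}
Let $p>1$ and $q>0$.
\begin{enumerate}
\item[(i)] If $\rr_*\le q+1$, then every weak solution to \eqref{eq}--\eqref{kernel} is locally bounded, and hence continuous.
\item[(ii)] If $\rr_*>q+1$, then a weak solution is continuous if and only if it belongs to $L^{\rr_*}_{\loc}(\Omega_T)$.
\item[(iii)] If $\rr_*>q+1$, then \eqref{model} has a weak solution that is not locally bounded and belongs to $L^{\rr}_{\loc}(\Omega_T)$ for every $\rr<\rr_*$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
H\"older continuity fails for $m=p-1$, and the exponent $1-\frac{p-1}m$ in \eqref{holder} cannot be increased; see Subsection \ref{tailexample}. Thus \eqref{holder} gives the optimal time exponent of $\beta(u)$ when $m$ is close to $p-1$. We do not determine the best $\alpha$, and we do not claim that the constants are stable as $s\uparrow1$.
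\end{remark}

\begin{remark}\rm
If $u$ is a bounded weak solution in $\R^n\times(-\infty,T)$, the last term of \eqref{modulus} vanishes for $M\ge\|u\|_\infty$. Taking $\xi=(r/R)^{1/\Gamma}$ and letting $R\to\infty$, we see that $u$ is constant. This Liouville property also fails for local equations in the ranges \eqref{bad}, by \cite[Theorem 1.2]{CHSL}.
\end{remark}

We now collect some preliminary facts. To make the equation invariant under affine changes of $u$, we allow $\beta$ to be replaced by any member of the family
\[
\B=\Big\{b_a(z)=\frac{\beta(a+z)-\beta(a)}{\beta(a+1)-\beta(a)}\ :\ a\in\R\Big\},\qquad b_0=\beta .
\]
A function satisfying Definition \ref{def} with $b\in\B$ in place of $\beta$ is called a \emph{$b$-solution}. The kernel may change from one $b$-solution to another, but it always satisfies \eqref{kernel} with the same $\Lambda$.

If $u$ is a $b_a$-solution, then $1-u$ is a $b_{-a-1}$-solution. Next, let $u$ be a $b_a$-solution, $\mu\in\R$, $\omega,\rho>0$ and $\Delta=b_a(\mu+\omega)-b_a(\mu)$. For a function $F$ put
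\begin{equation}\label{scaling}
\widehat F(x,t)=\omega^{-1}F\big(x_0+\rho x,\ t_0+\Delta\omega^{1-p}\rho^{sp}t\big).
\end{equation}
A change of variables shows that $\widehat{u-\mu}$ is a $b_{(a+\mu)/\omega}$-solution. It also shows that, for corresponding time intervals $\widehat J$ and $J$,
\begin{equation}\label{tailscaling}
\int_{\widehat J}\T_r(\widehat F,t)\dd t=\frac1\Delta\int_J\T_{r\rho}(F,t)\dd t .
\end{equation}
For $b\in\B$ we define
\[
g_\pm(w,k)=\pm\int_k^w(z-k)_\pm\dd b(z),\qquad\text{so that}\quad\partial_kg_\pm(w,k)=\mp(b(w)-b(k))_\pm .
\]

\begin{lemma}\label{beta}
The following statements hold for every $b\in\B$, with constants depending only on $q$.
\begin{enumerate}
\item[(i)] If $J\subset I$ are nondegenerate compact intervals, then
\[
\gamma^{-1}\Big(\frac{|J|}{|I|}\Big)^{\overline q}\le\frac{|b(J)|}{|b(I)|}\le\gamma\Big(\frac{|J|}{|I|}\Big)^{\underline q}.
\]
\item[(ii)] $g_\pm(w,k)\approx(w-k)_\pm|b(w)-b(k)|$ for all $w,k\in\R$.
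\item[(iii)] There is $k_*\in\{\frac12,1\}$ such that $b(k)-b(w)\approx k-w$ whenever $k\in[k_*-\frac18,k_*]$ and $0\le w\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the elementary relation (see \cite[Lemma 2.1]{BDL})
\begin{equation}\label{alg}
|\beta(w)-\beta(k)|\approx(|w|+|k|)^{q-1}|w-k| .
\end{equation}
It is enough to prove (i) for $b=\beta$. Let $m_I=\max_{z\in I}|z|$. Then $|\beta(I)|\approx m_I^{q-1}|I|$. Moreover $m_J\le m_I\le m_J+|I|\le3m_J|I|/|J|$, since $|J|\le2m_J$. This gives (i).

The upper bound in (ii) is clear. For the lower bound, integrate only over the half of the interval that is farther from $k$, and use (i).

For (iii), let $b=b_a$. One of the intervals $[\frac38,\frac12]$ and $[\frac78,1]$ has distance at least $\frac18$ from $-a$. For $k$ in this interval, $|a+k|\ge\max\{\frac18,|a|-1\}\ge\frac1{17}(|a|+1)$. Hence $|a+k|+|a+w|\approx|a|+1\approx|a|+|a+1|$ for $0\le w\le k$, and \eqref{alg} applies.
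\end{proof}

Let $\chi=\frac n{n-sp}$ if $sp<n$, and $\chi=q+2$ otherwise. Put $\vartheta=1-\frac1\chi\in(0,1)$. By the fractional Sobolev embeddings \cite{DPV},
\begin{equation}\label{sobolev}
\big\||F|^p\big\|_{L^\chi(B_1)}\le\gamma[F]^p\qquad\text{for all }F\in W^{s,p}_0(B_1).
\end{equation}

\begin{lemma}[{\cite[Chapter I, Lemma 4.1]{Di93}}]\label{fast}
Let $C,D>1$ and $\varepsilon>0$. If $Y_j\ge0$, $Y_{j+1}\le CD^jY_j^{1+\varepsilon}$ and $Y_0\le C^{-1/\varepsilon}D^{-1/\varepsilon^2}$, then $Y_j\to0$.
\end{lemma}

\section{Caccioppoli inequality}

The following inequality with time-dependent levels is a variant of \cite[Lemma 2.4]{SSY}. We include a proof, since we need the sign of the exterior interaction and since the tail is only integrable in time.

\begin{lemma}\label{cac}
Let $u$ be a $b$-solution, $B=B_r(x_0)$, $\overline B\times[t_1,t_2]\subset\Omega_T$ and $0<d<r$. Let $\phi:\R^n\to[0,1]$ vanish outside $B_{r-d}(x_0)$ and satisfy $|D\phi|\le1/d$. Let $\zeta:[t_1,t_2]\to[0,1]$ be Lipschitz and let $k:[t_1,t_2]\to\R$ be absolutely continuous. Set $v_\pm=(u-k(t))_\pm$ and $G(t)=\int_Bg_\pm(u,k(t))\phi^p\dd x$. Then
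\begin{equation}\label{cacineq}
\begin{split}
\zeta G\Big|_{t_1}^{t_2}&+\frac1\gamma\int_{t_1}^{t_2}\zeta[v_\pm\phi]^p\dd t
\le\int_{t_1}^{t_2}\zeta'G\dd t+\frac\gamma{d^{sp}}\int_{t_1}^{t_2}\!\!\int_B\zeta v_\pm^p\dd x\dd t\\
&\mp\int_{t_1}^{t_2}\!\!\int_B\zeta k'\,(b(u)-b(k))_\pm\phi^p\dd x\dd t\\
&+\int_{t_1}^{t_2}\!\!\int_B\zeta v_\pm\phi^p\int_{\R^n\setminus B}\frac{\Lambda v_\pm(y,t)^{p-1}-\Lambda^{-1}v_\mp(y,t)^{p-1}}{|x-y|^{n+sp}}\dd y\dd x\dd t .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We treat the upper sign. The lower one follows by considering $1-u$ and $1-k$. Write $v=v_+$ and $\psi=v\phi^p$, so that $\psi\in L^p(t_1,t_2;W_0^{s,p}(B))\cap C([t_1,t_2];L^{q+1}(B))$.

For the time derivative we argue as in \cite{AL}. By monotonicity,
\[
g_+(w_2,k)-g_+(w_1,k)\le(w_2-k)_+(b(w_2)-b(w_1))\qquad\text{for all }w_1,w_2,k .
\]
For almost every $t$, the time-independent function $\psi(\cdot,t+h)$ is admissible in \eqref{weak} on $(t,t+h)$. Together with the formula for $\partial_kg_+$, this yields
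\begin{align*}
G(t+h)-G(t)\le&-\int_t^{t+h}\E_\tau\big(u(\cdot,\tau),\psi(\cdot,t+h)\big)\dd\tau\\
&-\int_t^{t+h}k'(\tau)\int_B\big(b(u(x,t))-b(k(\tau))\big)_+\phi^p\dd x\dd\tau .
\end{align*}
Multiply by $\zeta(t)/h$, integrate over $(t_1,t_2-h)$ and let $h\downarrow0$. The left-hand side and the last term converge because $u\in C([t_1,t_2];L^{q+1}(B))$. In the remaining term, the resulting time averages of $\psi$ converge to $\zeta\psi$ in $L^p(t_1,t_2;W^{s,p}(B))$. They also converge in $L^1(B)$, boundedly and at every interior time. This is enough, since for $\varphi$ vanishing outside $B_{r-d}(x_0)$ we have
\[
|\E_\tau(u,\varphi)|\le C\|u(\cdot,\tau)\|_{W^{s,p}(B)}^{p-1}\|\varphi\|_{W^{s,p}(B)}+C\,\T_r(u,\tau)\|\varphi\|_{L^1(B)} .
\]
We conclude that
\begin{equation}\label{timepart}
\zeta G\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\zeta\,\E_t(u,\psi)\dd t\le\int_{t_1}^{t_2}\zeta'G\dd t-\int_{t_1}^{t_2}\!\!\int_B\zeta k'(b(u)-b(k))_+\phi^p\dd x\dd t .
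\end{equation}

Now fix $t$ and put $P(x,y)=|u(x)-u(y)|^{p-2}(u(x)-u(y))(\psi(x)-\psi(y))$. We claim that
\begin{equation}\label{pointwise}
P(x,y)\ge\gamma^{-1}|(v\phi)(x)-(v\phi)(y)|^p-\gamma\big(v(x)^p+v(y)^p\big)|\phi(x)-\phi(y)|^p .
\end{equation}
By symmetry, assume that $u(x)\ge u(y)$. If $u(y)\le k$, then $P\ge(v\phi)(x)^p$ and $v(y)=0$, so \eqref{pointwise} holds. If $u(y)>k$, then $u(x)-u(y)=v(x)-v(y)$. With $\Phi=\max\{\phi(x),\phi(y)\}$ we have
\begin{align*}
\psi(x)-\psi(y)&\ge(v(x)-v(y))\Phi^p-p\,v(x)\Phi^{p-1}|\phi(x)-\phi(y)|,\\
|(v\phi)(x)-(v\phi)(y)|&\le(v(x)-v(y))\Phi+v(x)|\phi(x)-\phi(y)|,
\end{align*}
and \eqref{pointwise} follows from Young's inequality.

We integrate \eqref{pointwise} over $B\times B$ and use $\int_{\R^n}|\phi(x)-\phi(y)|^p|x-y|^{-n-sp}\dd y\le\gamma d^{-sp}$. The part of $[v\phi]^p$ that does not come from $B\times B$ is at most $\gamma d^{-sp}\int_Bv^p\dd x$. Finally, for $x\in B$ and $y\notin B$,
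\[
P(x,y)\ge v(x)\phi(x)^p\big(v_-(y)^{p-1}-v_+(y)^{p-1}\big).
\]
Inserting these estimates into \eqref{timepart} gives \eqref{cacineq}.
\end{proof}

In the sequel we use the radii and cutoff functions
\begin{equation}\label{cutoffs}
r_j=\tfrac12+2^{-j-1},\qquad d_j=2^{-j-3},\qquad\phi_j=1\text{ in }B_{r_{j+1}},\qquad j\ge0,
\end{equation}
where $\phi_j$ is as in Lemma \ref{cac} with $x_0=0$, $r=r_j$ and $d=d_j$.

\section{Reduction of oscillation}

\subsection{A De Giorgi-type lemma with an exterior source}
The next lemma makes no assumption on the measure of level sets inside the cylinder. Positivity is produced by the exterior values alone.

\begin{lemma}\label{DG}
There are $\lambda,\varepsilon\in(0,1)$ and $N>1$, depending only on the data, with the following property. Let $b\in\B$, and let $w$ be a $b$-solution in a neighbourhood of $\overline{Q_{2,2\lambda}}$ with $w\ge0$ in $Q_{2,2\lambda}$. If
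\begin{equation}\label{DGhyp}
\int_{-2\lambda}^0\T_2(w_-,t)\dd t\le\varepsilon\qquad\text{and}\qquad\int_{-2\lambda}^{-\lambda}\T_2\big((w-1)_+,t\big)\dd t\ge N,
\end{equation}
then $w\ge\frac14$ a.e.\ in $Q_{1/2,\lambda/2}$.
\end{lemma}

\begin{proof}
In this proof, $\gamma$ is independent of $\lambda$ and $N$. Write $h(t)=\T_2(w_-,t)$ and $f(t)=\T_2((w-1)_+,t)$. Let $k_*$ be as in Lemma \ref{beta}(iii). For a constant $C_0\ge1$ fixed below, we take $\varepsilon=1/(16C_0)$ and define
\begin{gather*}
k_j(t)=k_*-\tfrac1{16}(1-2^{-j})-C_0\int_{-2\lambda}^th\dd\tau\ \in\ [k_*-\tfrac18,k_*],\\
v_j=(w-k_j(t))_-,\qquad A_j(t)=\{x\in B_{r_j}:w(x,t)<k_j(t)\}.
\end{gather*}
In $B_2$ we have $0\le v_j\le1$ and, by Lemma \ref{beta},
\[
(b(w)-b(k_j))_-\approx v_j,\qquad g_-(w,k_j)\approx v_j^2 .
\]
Moreover,
\begin{equation}\label{gap}
\phi_j=1\quad\text{and}\quad v_j\ge2^{-j-5}\qquad\text{on }A_{j+1}(t).
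\end{equation}

We apply Lemma \ref{cac} with the lower sign, $k=k_j$ and $\phi=\phi_j$. On all of $\R^n$ we have $v_j\le1+w_-$ and $(w-k_j)_+\ge(w-1)_+$. Also, $w_-=0$ in $B_2$, and $|x-y|\approx|y|$ if $|x|\le1$ and $|y|\ge2$. Hence the inner integral in the last line of \eqref{cacineq} is at most
\[
\gamma2^{jp}+\gamma h(t)-\gamma^{-1}f(t).
\]
Since $k_j'=-C_0h$, the second line of \eqref{cacineq} is at most $-\gamma^{-1}C_0\iint\zeta hv_j\phi_j^p\dd x\dd t$. We fix $C_0$, in terms of the data, so that this absorbs the term with $\gamma h$. Thus, for $-2\lambda\le t'<t''\le0$,
\begin{equation}\label{energy}
\begin{split}
\zeta(t'')\int v_j^2\phi_j^p(\cdot,t'')\dd x&+\int_{t'}^{t''}\zeta\Big([v_j\phi_j]^p+f(t)\int v_j\phi_j^p\dd x\Big)\dd t\\
&\le\gamma\zeta(t')|A_j(t')|+\gamma\int_{t'}^{t''}\big(|\zeta'|+2^{jp}\big)|A_j(t)|\dd t .
\end{split}
\end{equation}

Step 1: \emph{A time at which the level set is small.} Use \eqref{energy} with $j=0$ and $\zeta=1$ on $(-2\lambda,-\lambda)$. By \eqref{gap}, we get $\int_{-2\lambda}^{-\lambda}f(t)|A_1(t)|\dd t\le\gamma$. In view of \eqref{DGhyp}, there is $t_*\in(-2\lambda,-\lambda)$ such that
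\[
|A_j(t_*)|\le|A_1(t_*)|\le\gamma N^{-1}\qquad\text{for all }j\ge1 .
\]

Step 2: \emph{The level sets remain smaller than any given power of $\lambda$.} Let $Z_j=\sup_{t_*\le t\le0}|A_j(t)|$. By \eqref{energy} with $\zeta=1$ and $t'=t_*$, and by \eqref{gap},
\[
Z_{j+1}\le\gamma2^{(p+2)j}\big(N^{-1}+\lambda Z_j\big),\qquad j\ge1 .
\]
Fix the smallest integer $j_0$ with $j_0-1>1/\vartheta$. We iterate this inequality $j_0-1$ times, starting from $Z_1\le|B_1|$, and we choose $N=\lambda^{1-j_0}$. Since $j_0$ depends only on the data, we obtain
\begin{equation}\label{Zj0}
Z_{j_0}\le\gamma\lambda^{j_0-1}.
\end{equation}

Step 3: \emph{Pointwise positivity.} For $j\ge j_0$, let $t_j=-\frac\lambda2-2^{-j}\lambda>t_*$ and $Y_j=\int_{t_j}^0|A_j(t)|\dd t$. Take $\zeta$ with $\zeta(t_j)=0$, $\zeta=1$ on $[t_{j+1},0]$ and $|\zeta'|\le2^{j+1}/\lambda$. From \eqref{energy} with $t'=t_j$, together with \eqref{gap} and \eqref{sobolev}, we deduce
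\[
\sup_{t_{j+1}<t<0}|A_{j+1}(t)|+\int_{t_{j+1}}^0|A_{j+1}(t)|^{1/\chi}\dd t\le\gamma2^{(2p+2)j}\lambda^{-1}Y_j .
\]
Since $\vartheta+1/\chi=1$, it follows that $Y_{j+1}\le\gamma D^j(Y_j/\lambda)^{1+\vartheta}$ with $D=2^{4p+4}$. Therefore the numbers $X_i=\lambda^{-1-1/\vartheta}Y_{j_0+i}$ satisfy
\[
X_{i+1}\le\gamma D^{i}X_i^{1+\vartheta},\qquad X_0\le\lambda^{-1/\vartheta}Z_{j_0}\le\gamma\lambda^{j_0-1-1/\vartheta},
\]
where we used \eqref{Zj0}. The last exponent is positive. We may thus fix $\lambda$, in terms of the data, so small that Lemma \ref{fast} gives $X_i\to0$. This also fixes $N$. Since $k_j(t)\ge\frac38$, the lemma follows.
\end{proof}

\subsection{The two alternatives}
We now show that the source required in Lemma \ref{DG} is always present, either for $u$ or for its reflection.

\begin{proposition}\label{reduction}
There are $\delta,\varepsilon_0,\eta_0,\sigma_0\in(0,\frac12]$, depending only on the data, with the following property. Let $u$ be a weak solution to \eqref{eq}--\eqref{kernel} and let $I$ be a compact interval of length $\omega>0$. Put $\Delta=|\beta(I)|$ and $S=\delta\Delta\omega^{1-p}\rho^{sp}$. Assume that $u\in I$ a.e.\ in $Q_{\rho,S}(z_0)\Subset\Omega_T$ and that
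\begin{equation}\label{tailhyp}
\int_{t_0-S}^{t_0}\T_\rho\big(\dist(u,I),t\big)\dd t\le\varepsilon_0\Delta .
\end{equation}
Then there is a compact interval $I'\subset I$ of length $(1-\eta_0)\omega$ such that $u\in I'$ a.e.\ in $Q_{\sigma_0\rho,S/4}(z_0)$.
\end{proposition}

\begin{proof}
By \eqref{scaling} and \eqref{tailscaling}, we may assume that $u$ is a $b$-solution for some $b\in\B$, and that $z_0=0$, $I=[0,1]$, $\rho=\Delta=1$ and $S=\delta$. Let $E=(B_1\setminus B_{1/2})\times(-\delta,-\frac\delta2)$. Then either
\[
|E\cap\{u\ge\tfrac12\}|\ge\tfrac12|E|\qquad\text{or}\qquad|E\cap\{u\le\tfrac12\}|\ge\tfrac12|E| .
\]
Passing to $1-u$ preserves the hypotheses and the family $\B$, so we may assume the first alternative. With $c_1=4^{-p}|B_1\setminus B_{1/2}|$, it implies
\begin{equation}\label{source}
\int_{-\delta}^{-\delta/2}\T_{1/2}\big((u-\kappa)_+,t\big)\dd t\ge c_1\delta\qquad\text{for every }\kappa\le\tfrac14 .
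\end{equation}

Let $\lambda,\varepsilon,N$ be as in Lemma \ref{DG}, and let $N_1=\max\{1,N/c_1\}$. Define a level $\kappa\in(0,1)$ and a radius $\varrho$ by
\begin{equation}\label{choice}
b(\kappa)=\frac\delta{N_1},\qquad\varrho^{sp}=\frac{N_1\kappa^{p-1}}{2\lambda}.
\end{equation}
By Lemma \ref{beta}(i),
\[
\gamma^{-1}(\delta/N_1)^{1/\underline q}\le\kappa\le\gamma(\delta/N_1)^{1/\overline q}.
\]
Since $p>1$, we can fix $\delta\le\frac12$, depending only on the data and not on $b$, so that $\kappa\le\frac14$ and $\varrho\le\frac14$. Then $\kappa$ and $\varrho$ are also bounded below by positive constants $\kappa_0$ and $\varrho_0$ that depend only on the data.

By \eqref{choice}, we have $b(\kappa)\kappa^{1-p}\varrho^{sp}=\delta/(2\lambda)$. Hence, by \eqref{scaling}, the function
\[
w(x,t)=\kappa^{-1}u\Big(\varrho x,\frac\delta{2\lambda}t\Big)
\]
is a $\tilde b$-solution for some $\tilde b\in\B$, and it is nonnegative in $Q_{2,2\lambda}$. Recall that $u_-=0$ in $Q_{1,\delta}$ and that $2\varrho\le\frac12$. From \eqref{tailscaling}, \eqref{tailhyp} and \eqref{source} we obtain
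\[
\int_{-2\lambda}^0\T_2(w_-,t)\dd t\le\frac{\varepsilon_0}{b(\kappa)}=\frac{N_1\varepsilon_0}\delta,\qquad
\int_{-2\lambda}^{-\lambda}\T_2\big((w-1)_+,t\big)\dd t\ge\frac{c_1\delta}{b(\kappa)}\ge N .
\]
Choose $\varepsilon_0=\varepsilon\delta/N_1$. Then Lemma \ref{DG} yields $u\ge\kappa/4$ a.e.\ in $Q_{\varrho/2,\delta/4}$. The assertion follows with $\eta_0=\kappa_0/4$ and $\sigma_0=\varrho_0/2$.
\end{proof}

\subsection{The proof of Theorem \ref{main1}}
We may assume that $z_0=0$. Write
\[
F(\tau)=\int_{-\tau}^0\T_R\big((|u|-M)_+,t\big)\dd t .
\]

Step 1: \emph{The cylinders.} Fix $\sigma\le\sigma_0$ with $2^{p-1}\sigma^{sp}\le\frac14$, and let $\eta\in(0,\eta_0]$ be chosen in Step 2. We shall construct compact intervals $[-M,M]=I_0\supset I_1\supset\cdots$, whose lengths $\omega_j$ satisfy $\omega_{j+1}\in\{\omega_j,(1-\eta)\omega_j\}$, such that
\begin{equation}\label{induction}
u\in I_j\quad\text{a.e.\ in }Q_j:=Q_{\rho_j,S_j}.
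\end{equation}
Here
\[
\rho_j=\sigma^jR,\qquad\Delta_j=|\beta(I_j)|,\qquad S_j=\delta\Delta_j\omega_j^{1-p}\rho_j^{sp}.
\]
Since $S_0=2^{2-p}\delta S\le S$, \eqref{induction} holds for $j=0$. For any such intervals, Lemma \ref{beta}(i) and $\eta\le\frac12$ give
\begin{equation}\label{Sj}
c_0S_j\le S_{j+1}\le\tfrac14S_j,
\end{equation}
where $c_0>0$ depends only on the data. In particular, $Q_{j+1}\subset Q_{\sigma_0\rho_j,S_j/4}\subset Q_j$.

Step 2: \emph{The induction.} Suppose that $I_0,\dots,I_j$ have been constructed, and let $t\in(-S_j,0)$. For $1\le l\le j$, in $B_{\rho_{j-l}}\setminus B_{\rho_{j-l+1}}$ we have
\[
\dist(u,I_j)\le\omega_{j-l}-\omega_j\le\big((1-\eta)^{-l}-1\big)\omega_j .
\]
Outside $B_R$ we have $\dist(u,I_j)\le(|u|-M)_++((1-\eta)^{-j}-1)\omega_j$. Summing the contributions of these regions and integrating in time, we find
\begin{gather*}
\int_{-S_j}^0\T_{\rho_j}\big(\dist(u,I_j),t\big)\dd t\le2^{p-1}F(S_j)+\gamma\,\Sigma(\eta)\Delta_j,\\
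\Sigma(\eta)=\sum_{l=1}^\infty\big((1-\eta)^{-l}-1\big)^{p-1}\sigma^{(l-1)sp}.
\end{gather*}
The series converges for $\eta=\frac12$, so $\Sigma(\eta)\to0$ as $\eta\downarrow0$ by dominated convergence. We fix $\eta$ so that $\gamma\Sigma(\eta)\le\varepsilon_0/2$.

Call $j$ \emph{good} if $2^pF(S_j)\le\varepsilon_0\Delta_j$, and \emph{bad} otherwise. If $j$ is good, then \eqref{tailhyp} holds in $Q_j$. Proposition \ref{reduction} then provides an interval $I_{j+1}\subset I_j$ of length $(1-\eta)\omega_j$ for which \eqref{induction} holds with $j+1$. If $j$ is bad, we put $I_{j+1}=I_j$.

Step 3: \emph{Proof of \eqref{modulus}.} Define $\alpha\in(0,1)$ by $c_0^\alpha=(1-\eta)^{\underline q}$. If no index below $j$ is bad, then Lemma \ref{beta}(i) and \eqref{Sj} give
\[
\Delta_j\le\gamma(1-\eta)^{\underline qj}\Delta_0\le\gamma(S_j/S_0)^\alpha M^q .
\]
Otherwise, let $i<j$ be the last bad index. Then $\omega_j=(1-\eta)^{j-i-1}\omega_i$ and $\Delta_i\le\gamma F(S_i)$, so that
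\[
\Delta_j\le\gamma(1-\eta)^{\underline q(j-i)}\Delta_i\le\gamma(S_j/S_i)^\alpha F(S_i).
\]
Let $\Gamma=\log_4(1/\sigma)$, so that $\Gamma\ge\frac1{sp}$. If $\xi S>S_0$, then \eqref{modulus} is trivial. Otherwise, choose $j$ with $S_{j+1}<\xi S\le S_j$. Then $\xi\le4^{-j}$, hence $\xi^\Gamma R\le\rho_j$ and $Q_{\xi^\Gamma R,\xi S}\subset Q_j$. Since $S_j\le\xi S/c_0$ and $\xi\le S_i/S\le1$, the two bounds for $\Delta_j$ imply \eqref{modulus}.

Step 4: \emph{Conclusion.} By H\"older's inequality,
\[
F(\tau S)\le\tau^{1-\frac{p-1}m}M^{q+1-p}\,\Tail_m(u;Q)^{p-1},
\]
which gives \eqref{holder}. In general, by distinguishing $\tau\le\sqrt\xi$ and $\tau>\sqrt\xi$, we see that the supremum in \eqref{modulus} is at most $F(\sqrt\xi S)+\xi^{\alpha/2}F(S)$.

When $z_0$ ranges over a compact subset of $\Omega_T$, we can use the same $M$ and $R$ for all $z_0$. The functions $\T_R(u,\cdot)$ are then dominated by a single integrable function. Thus the right-hand side of \eqref{modulus} tends to zero uniformly in $z_0$, and $u$ has a continuous representative. If $m>p-1$, it is locally H\"older continuous by \eqref{holderu}. \qed

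\section{Local boundedness}

In this section we prove parts (i) and (ii) of Theorem \ref{main2}. Set
\[
\rr=\max\{q+1,\rr_*\},\qquad\fa=\rr-q\ge1,\qquad\fp=p+\fa-1 .
\]
By Theorem \ref{main1}, it is enough to show that a weak solution $u\in L^\rr_{\loc}(\Omega_T)$ is locally bounded. If $\fa=1$, then $\fp\chi=p\chi\ge q+1=\rr$. If $\fa>1$, then $sp<n$, $p<q+1$ and $\fp=\rr_*(1-\frac{sp}n)$, so that $\fp\chi=\rr$. In both cases,
\begin{equation}\label{exponents}
\fp+\vartheta\rr\ge\rr .
\end{equation}

Since $-u$ is also a solution, we only need an upper bound. Translations, and dilations of $x$ and of $t$, change only $\Lambda$. We may therefore assume that the equation holds in a neighbourhood of $\overline{Q_{2,1}}$, and we bound $u$ in $Q_{1/2,1/2}$. Let $p'=\frac p{p-1}$ and put
\[
h(t)=\T_2(u_+,t)\in L^1(-1,0),\qquad P(t)=\int_{B_2}u_+(y,t)^{p-1}\dd y\in L^{p'}(-1,0).
\]
We use \eqref{cutoffs}, together with $t_j=-r_j$ and $Q_j=B_{r_j}\times(t_j,0)$.

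Step 1: \emph{Absorbing the tail.} For $w>L>0$ we have $g_+(w,L)\approx w^{q-1}(w-L)^2$. By considering $w\le2L$ and $w>2L$ separately, we get
\begin{equation}\label{split}
w-L\le\gamma L^{1-q}(w^q-L^q)+\gamma L^{-q}g_+(w,L).
\end{equation}
For $k\ge1$ and a constant $C_0$ fixed below, define
\[
H(t)=C_0k^{-q}\int_{-1}^th\dd\tau,\qquad U=e^{-H}u .
\]
For $\ell\ge k$, we apply Lemma \ref{cac} with the upper sign, $b=\beta$, $\phi=\phi_j$ and the level $L(t)=\ell e^{H(t)}$. We take $\zeta(t_j)=0$, $\zeta=1$ on $[t_{j+1},0]$ and $|\zeta'|\le2^{j+2}$. The inner integral in the last line of \eqref{cacineq} is at most $\gamma2^{(n+p)j}P(t)+\gamma h(t)$. By \eqref{split},
\[
\gamma h\,(u-L)_+\le C_0hL^{1-q}(\beta(u)-\beta(L))_++C_0k^{-q}h\,g_+(u,L)
\]
for a suitable $C_0$ that depends only on the data. Since $L'\ge C_0hL^{1-q}$, the first term on the right is absorbed by the second line of \eqref{cacineq}. Take $k$ so large that $H(0)\le\frac12$. Then the second term contributes at most $\frac12\sup\zeta G$, and it is absorbed on the left. Using $1\le e^H\le2$ and \eqref{sobolev}, we arrive at
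\begin{equation}\label{level}
\begin{split}
&\sup_{t_{j+1}<t<0}\int_{B_{r_{j+1}}}U^{q-1}(U-\ell)_+^2\dd x+\int_{t_{j+1}}^0\big\|(U-\ell)_+^p\big\|_{L^\chi(B_{r_{j+1}})}\dd t\\
&\qquad\le\gamma2^{(n+p)j}\iint_{Q_j}\Big(U^{q-1}(U-\ell)_+^2+(U-\ell)_+^p+P(t)(U-\ell)_+\Big)\dd x\dd t
\end{split}
\end{equation}
for all $\ell\ge k$. The integrands are understood to vanish where $U\le\ell$.

Step 2: \emph{Superposition of levels.} Let $\ell_j=k(2-2^{-j})$ and $W_j=U\mathbf 1_{Q_j\cap\{U>\ell_j\}}$. Define
\[
Y_j=\iint\big(W_j^\rr+W_j^\fp+P(t)W_j^\fa\big)\dd x\dd t .
\]
If $\fa=1$, we take $\ell=\ell_j$ in \eqref{level}. If $\fa>1$, we multiply \eqref{level} by $(\ell-\ell_j)^{\fa-2}$ and integrate over $\ell>\ell_j$. In doing so we use Tonelli's theorem, Minkowski's integral inequality for the $L^\chi$ norm, and the identity
\[
\int_{\ell_j}^\infty(U-\ell)_+^e(\ell-\ell_j)^{\fa-2}\dd\ell=c(e,\fa)\,(U-\ell_j)_+^{e+\fa-1},\qquad e\in\{1,2,p\}.
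\]
On $\{U>\ell_{j+1}\}$ we have $U-\ell_j\ge2^{-j-2}U$. In both cases we thus obtain
\begin{equation}\label{Zbound}
\sup_t\int W_{j+1}^\rr\dd x+\int\big\|W_{j+1}^\fp\big\|_{L^\chi}\dd t\le Z_j:=\gamma D^jY_j,
\end{equation}
where $D>1$ depends only on the data.

Step 3: \emph{Iteration.} Write $W=W_{j+1}$, and note that $W\ge1$ wherever $W\ne0$. By \eqref{exponents}, H\"older's inequality and \eqref{Zbound},
\begin{align*}
\iint(W^\rr+W^\fp)\dd x\dd t&\le2\iint W^{\fp+\vartheta\rr}\dd x\dd t\\
&\le2\int\|W^\fp\|_{L^\chi}\Big(\int W^\rr\dd x\Big)^\vartheta\dd t\le2Z_j^{1+\vartheta}.
\end{align*}
Since $\fa=\fp/p+(\fa-1)/p'\le\fp/p+\rr/p'$, we also have
\begin{align*}
\iint P\,W^\fa\dd x\dd t&\le\|P\|_{L^{p'}}\Big(\iint W^\fp\dd x\dd t\Big)^{\frac1p}\Big(\sup_t\int W^\rr\dd x\Big)^{\frac1{p'}}\\
&\le2\|P\|_{L^{p'}}Z_j^{1+\vartheta/p}.
\end{align*}
The sequence $Y_j$ is nonincreasing. Hence, if $Y_0\le1$, then
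\[
Y_{j+1}\le CD^{2j}Y_j^{1+\vartheta/p},
\]
where $C$ depends on the data and on $\|P\|_{L^{p'}}$, but not on $k$.

Finally, the function $u_+^\rr+u_+^\fp+Pu_+^\fa$ is integrable over $Q_0$. Indeed, if $\fa=1$, then $\fp=p$ and $u\in L^p(Q_0)$. If $\fa>1$, then $\fp<\rr$, and $P$ is bounded because $p<q+1$. Since $W_0\le u\mathbf 1_{\{u>k\}}$, it follows that $Y_0\to0$ as $k\to\infty$. For large $k$, Lemma \ref{fast} gives $Y_j\to0$. Therefore $U\le2k$, and so $u\le4k$, a.e.\ in $Q_{1/2,1/2}$. \qed

\section{Sharpness of the assumptions}

\subsection{Unbounded solutions}
We prove Theorem \ref{main2}(iii), using the analogue of the separable singular solution of the fast diffusion equation (see \cite{V}). Let $\rr_*>q+1$, $K=|x-y|^{-n-sp}$ and $\Omega=B_1$. Put
\[
\nu=\frac{sp}{q+1-p}=\frac n{\rr_*},\qquad V(x)=|x|^{-\nu}.
\]
Then $(\nu+s)p=\nu(q+1)<n$. By homogeneity,
\[
\int_{\R^n}\frac{|V(x)-V(y)|^p}{|x-y|^{n+sp}}\dd y=c\,|x|^{-(\nu+s)p}
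\]
with a finite constant $c$. Hence $V\in W^{s,p}_{\loc}(\R^n)\cap L^{q+1}_{\loc}(\R^n)\cap L^{p-1}_{sp}(\R^n)$.

The distribution $\varphi\mapsto\E(V,\varphi)$ is invariant under orthogonal maps, and it is homogeneous of degree $-\nu(p-1)-sp=-\nu q>-n$. Away from the origin it therefore equals $c_*V^q$ for some $c_*\in\R$. The difference is supported at the origin and is homogeneous of degree greater than $-n$, so it vanishes. By mollification,
\[
\E(V,\varphi)=c_*\int V^q\varphi\dd x
\]
for every compactly supported $\varphi\in W^{s,p}(\R^n)\cap L^{q+1}(\R^n)$. The choice $\varphi=(V-1)_+$ shows that $c_*>0$. Consequently,
\[
u(x,t)=\Big(\frac{c_*(q+1-p)}q\,(T-t)\Big)^{\frac1{q+1-p}}|x|^{-\nu}
\]
is a weak solution to \eqref{model} in $\Omega_T$. It is unbounded near $x=0$, and it belongs to $L^\rr_{\loc}(\Omega_T)$ for every $\rr<\rr_*$. \qed

\subsection{The tail condition}\label{tailexample}
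For the linear equation, the failure of H\"older continuity under the minimal tail condition was observed in \cite{KW}. The following example works for all $p$ and $q$.

Let $\Omega=B_1$ and $A=B_4\setminus B_3$. Let $K=1$ on $(B_1\times A)\cup(A\times B_1)$, and $K=|x-y|^{-n-sp}$ elsewhere. This kernel satisfies \eqref{kernel}. Given a nonnegative, nondecreasing and absolutely continuous function $\Psi$ on $[0,T]$, define
\[
u(x,t)=\Psi(t)^{\frac1q}+\Big(\frac{\Psi'(t)}{|A|}\Big)^{\frac1{p-1}}\mathbf 1_A(x).
\]
In $\Omega_T$ we have $\beta(u)=\Psi$ and $\mathcal L_Ku=-\Psi'$. Thus $u$ is a weak solution that is bounded in $\Omega_T$. Its tail is in $L^m$ in time if and only if $\Psi'\in L^{m/(p-1)}$.

For $m=p-1$ we may take a function $\Psi$ that is not H\"older continuous, and then neither is $u$. For $m>p-1$ we may take $\Psi(t)=(t-\frac T2)_+^{\tau}$ with any $\tau>1-\frac{p-1}m$. Hence the exponent $1-\frac{p-1}m$ in \eqref{holder} cannot be increased.

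\end{document}
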